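\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dt}{D_t}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bof}{\boldsymbol f}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{Global strong solutions with arbitrarily large rotationally symmetric data for the 2D compressible Navier--Stokes equations at the critical viscosity exponent $\alpha=1/2$}
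\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the two-dimensional compressible Navier--Stokes equations with the Bresch--Desjardins viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$ at $\alpha=1/2$. This is the smallest physically admissible exponent. The bulk viscosity vanishes there, as in a gas of hard discs, and the system is energy-critical for every adiabatic exponent. Large radial solutions were known to be global for $1/2<\alpha\le1$, and the endpoint was left open because the stress does not dissipate uniform compression. We settle the endpoint. For every $\gamma\ge1$, on a no-slip disc and on the whole plane, rotationally symmetric data of arbitrary size with positive density, with or without swirl, generate a unique global strong solution. The density stays between two positive constants for all time, and the solution converges to equilibrium, exponentially fast on a disc. Following an idea of Huang and Li, we take the transverse strain rate as the unknown near the center. At the endpoint it combines with the angular velocity into one complex function whose viscous operator obeys a maximum principle. The Bresch--Desjardins entropy forces the viscosity to vary more slowly than any power of the radius. This restores the missing dissipation through a weighted Hardy inequality and closes a critical estimate for the eighth power of the strain rate.
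\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $B_R\subset\R^2$ be the disc of radius $R\in(0,\infty]$, so that $B_\infty=\R^2$. The equations of a viscous barotropic gas in $B_R$ are
\begin{equation}
\label{eq:ns}
\left\{
\begin{aligned}
&\partial_t\rho+\divg(\rho\bu)=0,\\
&\rho(\partial_t\bu+\bu\cdot\nabla\bu)+\nabla P
=\divg(\mu\,\mathbb D\bu)+\nabla(\lambda\divg\bu),
\end{aligned}
\right.
\end{equation}
where $\mathbb D\bu$ is the symmetric part of $\nabla\bu$ and
\[
P=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \lambda=(\alpha-1)\rho^\alpha .
\]
We impose $\bu=0$ on $\partial B_R$ if $R<\infty$, and $(\rho,\bu)\to(\bar\rho,0)$ at infinity, with $\bar\rho>0$, if $R=\infty$. These viscosities satisfy the Bresch--Desjardins (BD) relation $\lambda=\rho\mu'-\mu$. The bulk viscosity is $\lambda+\mu/2=(\alpha-\frac12)\rho^\alpha$, so the admissible exponents are $\alpha\ge1/2$. Our subject is the endpoint
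\begin{equation}
\label{eq:endpoint}
\alpha=\frac12,\qquad \mu=\sqrt\rho,\qquad \lambda=-\frac12\sqrt\rho,\qquad\gamma\ge1,
\end{equation}
and the flows we consider are invariant under rotations:
\begin{equation}
\label{eq:symmetry}
\rho=\rho(t,r),\qquad \bu=U(t,r)\,x+\Omega(t,r)\,x^\perp,\qquad r=|x|.
\end{equation}
The radial velocity is $u=rU$, and $\Omega$ is the angular velocity. The flow is called radial, or swirl-free, when $\Omega=0$.

The endpoint has a direct physical meaning. For a dilute gas of hard particles, the Chapman--Enskog expansion gives zero bulk viscosity and a shear viscosity proportional to the square root of the temperature \cite{CC}. In the plane such a gas has $\gamma=2$, so the temperature of an isentropic flow is proportional to $\rho$. The resulting law is \eqref{eq:endpoint}.

For constant viscosities, smooth solutions near equilibrium are global \cite{MN}, and large data admit weak solutions \cite{Lions}, but smooth spherically symmetric solutions can implode in three dimensions \cite{MRRS}. Implosion also occurs in three dimensions for certain viscosities growing like a small power of the density \cite{CLZ}. Under the BD relation there is a second entropy, found in \cite{BD,BDL}, which controls a gradient of the density. It is the basis of the theory of weak solutions in \cite{GJX,LX,VY,BVY}.

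Large strong solutions in a domain containing the center of symmetry have been obtained only recently. On a no-slip disc, Huang--Meng--Zhang \cite{HMZ} proved global existence of radial solutions for
\[
\frac12<\alpha\le1,
\]
and, among the exponents $\alpha<1$, bounds uniform in time for $\alpha>0.54$. On the plane, Chen--Zhang--Zhu treated $\alpha=1$ in \cite{CZZ1} and $1/2<\alpha<1$ in \cite{CZZ2}, and Lei \cite{Lei} treated $0.54369<\alpha<1$. Huang--Lei--Meng \cite{HLM} studied axisymmetric solutions of the viscous Saint-Venant equations and related models. K.~Li \cite{KLi} obtained swirl-free solutions for viscosities outside the BD class, among them Marche's shallow water law, and allowed coefficient ratios down to zero bulk viscosity. The BD endpoint is singled out in the remark following Theorem~2.1 of \cite{HMZ}. It is described there as extremely difficult, because the dissipative estimate for the velocity is no longer available. To our knowledge it has remained open, even without swirl.

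Three obstacles appear together at $\alpha=1/2$. First, the stress is trace-free. It vanishes on the collapsing flow
\[
\rho=(1-t)^{-2},\qquad \bu=-\frac{x}{1-t},
\]
which solves \eqref{eq:ns} with infinite energy, and the dissipation gives no pointwise control of $\divg\bu$ or $u/r$. Second, the estimate for $\int\rho|u|^p$ with $p>2$, on which the argument of \cite{HMZ} is built, produces the quadratic form
\[
\Bigl(u_r-\frac ur\Bigr)\Bigl((p-1)u_r-\frac ur\Bigr).
\]
This form is indefinite for every $p\neq2$. Third, the equations are invariant under
\[
(\rho,\bu)\longmapsto\bigl(\kappa\rho,\ \kappa^{(\gamma-1)/2}\bu\bigr)\bigl(\kappa^{\gamma-\alpha}t,\ \kappa^{(\gamma+1-2\alpha)/2}x\bigr),
\]
which multiplies the energy by $\kappa^{2\alpha-1}$. Thus the endpoint is energy-critical whatever the value of $\gamma$.

Our starting point comes from the work of Huang and Li \cite{HL} on spherically symmetric flows in a three-dimensional ball with $\alpha>1$. They take as unknowns the transverse strain rates $u/r$ and $v/r$ of the physical and effective velocities. These quotients satisfy a closed system in which the center is an ordinary interior point. A maximum principle for that system, after normalization by the enclosed mass, gives one-sided bounds at the center and then a lower bound for the density.

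In dimension $N$, the equation for $u/r$ contains the coupling
\[
(N\alpha-N+1)\,\frac ur\,\frac{v-u}{r}.
\]
In \cite{HL} its sign is what makes the one-sided argument work. We use the fact that it vanishes exactly when the bulk viscosity does. In the plane, swirl can then be included by passing to the complex strain rate $W=U+i\Omega$, which solves
\begin{equation}
\label{eq:intro-W}
\rho\,(\Dt W+W^2)+\frac{P_r}{r}=\frac1{2r^3}\bigl(\mu r^3W_r\bigr)_r,
\qquad \Dt=\partial_t+u\partial_r .
\end{equation}
The right-hand side dissipates every convex function of $W$. This integral form of the maximum principle removes the second obstacle.

The Riccati term $W^2$ remains. The pointwise argument of \cite{HL} bounds both signs of $u/r$ only for a short time, and it presupposes an upper bound for the density. We control $W^2$ for all time by a different mechanism. At $\alpha=1/2$ the BD entropy bounds $\nabla\log\mu$ in $L^2$. A radial function with this property cannot change by a power of $r$ between two radii. Consequently Hardy's inequality holds with the weight $\mu(t,\cdot)$, uniformly in $t$, and the trace-free dissipation controls $W$ itself. The identity $\rho=\mu^2$ then makes the Riccati term exactly absorbable, in the manner of Ladyzhenskaya's estimate for the two-dimensional incompressible equations \cite{Lad}.

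Section~2 states the results. Section~3 derives the equations for the strain rate and the effective velocity and recalls the local theory. Section~4 contains the estimates at the level of the energy. Section~5 bounds the strain rate and the density, and Section~6 proves the theorems.

\section{Main results}

From now on \eqref{eq:endpoint} is in force. When $R<\infty$, $\bar\rho$ denotes the mean of $\rho_0$. Function spaces are taken over $B_R$, with $H_0^1(\R^2)=H^1(\R^2)$. For a time interval $I$, put
\[
\mathbb E_p(I)=W^{1,p}(I;L^p)\cap L^p(I;W^{2,p}\cap W_0^{1,p}),
\qquad
\mathbb X=H_0^1\cap W^{5/3,6}.
\]
The initial data satisfy
\begin{equation}
\label{eq:data}
\inf\rho_0>0,\qquad \rho_0-\bar\rho\in H^1\cap W^{1,6},\qquad \bu_0\in\mathbb X .
\end{equation}
For example, $\rho_0-\bar\rho\in H^2$ and $\bu_0\in H^3\cap H_0^1$ are regular enough. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{eq:ns} with
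\[
\inf\rho>0,\qquad \rho-\bar\rho\in C([0,T];H^1\cap W^{1,6}),\qquad
\bu\in\mathbb E_2(0,T)\cap\mathbb E_6(0,T).
\]
Such a velocity belongs to $C([0,T];\mathbb X)$, and $\bu$ and $\nabla\bu$ are bounded and H\"older continuous in $(t,x)$.

\begin{theorem}[Global existence at the endpoint]
\label{thm:global}
Assume \eqref{eq:endpoint} and let $0<R\le\infty$. Let $(\rho_0,\bu_0)$ be of the form \eqref{eq:symmetry} and satisfy \eqref{eq:data}. Then \eqref{eq:ns} has a unique strong solution on $[0,T]$ for every $T>0$, and it is of the form \eqref{eq:symmetry}. There is a constant $C$, depending only on $\gamma$, $R$ and the data, such that for all $t\ge0$
\begin{equation}
\label{eq:uniform}
C^{-1}\le\rho(t,x)\le C,\qquad
\norm{\rho(t)-\bar\rho}_{H^1\cap W^{1,6}}+\norm{\bu(t)}_{\mathbb X}\le C .
\end{equation}
\end{theorem}

\begin{remark}
There is no restriction on the size of the radial velocity, the swirl or the density variation. In contrast with the case $\alpha>1$ studied in \cite{HL}, no sign condition is needed on the boundary.
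\end{remark}

\begin{theorem}[Lipschitz bounds at the center]
\label{thm:center}
If in addition $\nabla\rho_0\in W^{1,\infty}$, then the solution of Theorem~\ref{thm:global} is classical for $t>0$, and
\begin{equation}
\label{eq:center}
|\bu(t,x)|+|\nabla\rho(t,x)|\le C|x|\qquad(t\ge0,\ x\in B_R).
\end{equation}
\end{theorem}

\begin{theorem}[Convergence to equilibrium]
\label{thm:decay}
The solution of Theorem~\ref{thm:global} satisfies
\[
\norm{\rho(t)-\bar\rho}_{L^\infty}+\norm{\bu(t)}_{L^\infty}\longrightarrow0\qquad\text{as }t\to\infty .
\]
If $R<\infty$, there are $c,C>0$ such that
\[
\norm{\rho(t)-\bar\rho}_{H^1\cap L^\infty}+\norm{\bu(t)}_{W^{1,\infty}}\le Ce^{-ct}.
\]
\end{theorem}

\paragraph{Proof architecture.}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The energy and the BD entropy (Proposition~\ref{prop:entropy}) imply that the density varies slowly in $\log r$ (Proposition~\ref{prop:slow}). This gives the weighted Hardy inequality of Proposition~\ref{prop:hardy} and makes the pressure a lower-order term.
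\item Equation \eqref{eq:intro-W} then yields a uniform bound for $\int\rho|W|^8r^3\dd r$ (Proposition~\ref{prop:W}). This is the step that passes from critical to subcritical quantities.
\item Fourth moments of both velocities follow, and with them the two density bounds (Propositions~\ref{prop:fourth} and~\ref{prop:density}). Linear parabolic theory completes the proof.
\end{enumerate}

\begin{remark}[Scope of the results]
The symmetry \eqref{eq:symmetry} is essential to our argument, and we make no claim about general planar data. The three-dimensional endpoint $\alpha=2/3$ is not covered either. It is energy-supercritical for every $\gamma>1$.
\end{remark}

\section{Preliminaries}

\subsection{Mass coordinates}

For a symmetric strong solution let
\[
m(t,r)=\int_0^r\rho(t,s)\,s\dd s .
\]
The continuity equation reads $\Dt m=0$, so $\Dt$ is the time derivative at fixed $m$, and $\Dt r=u$. We write
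\[
\int\phi\dd m=\int_0^R\rho\,\phi\,r\dd r,
\qquad\text{so that}\qquad
\ddt\int\phi\dd m=\int\Dt\phi\dd m .
\]
Integrals in $r$ without limits are taken over $(0,R)$.

\subsection{Complex strain rate and effective velocity}

Define
\begin{equation}
\label{eq:defs}
W=U+i\Omega,\qquad w=\frac{\mu_r}{\rho},\qquad v=u+w,\qquad F=2\gamma\rho^{\gamma-1/2}.
\end{equation}
Thus $v$ is the radial component of the BD effective velocity, $|\bu|=r|W|$, and $P_r=\rho Fw$. Since $\bu(t,0)=0$,
\begin{equation}
\label{eq:W-grad}
|W|+r|W_r|\le C\norm{\nabla\bu}_{L^\infty}.
\end{equation}
If $R<\infty$ then $W(t,R)=0$, and if $R=\infty$ then $W\to0$ at infinity. These facts, together with $\bu\in H^1$, show that the integrations by parts below produce no boundary terms.

\begin{lemma}
\label{lem:equations}
A symmetric strong solution satisfies, almost everywhere,
\begin{align}
\rho\,(\Dt W+W^2)+\frac{P_r}r&=\frac1{2r^3}\bigl(\mu r^3W_r\bigr)_r,
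\label{eq:W}\\
\Dt v+F(v-u)&=r\Omega^2 .
\label{eq:v}
\end{align}
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ by $z=x_1+ix_2$. Then $\bu=Wz$, the acceleration is $(\Dt W+W^2)z$, and $\nabla P=zP_r/r$. The viscous stress is $\mu\mathbb D^0\bu$, where $\mathbb D^0\bu$ is the trace-free part of $\mathbb D\bu$. The first row of $\mathbb D^0\bu$, read as a complex number, is $\partial_{\bar z}\bu=z^2W_r/(2r)$. Hence
\[
\divg(\mu\mathbb D^0\bu)=2\partial_z\Bigl(z^2\,\frac{\mu W_r}{2r}\Bigr)
=\frac z{2r^3}\bigl(\mu r^3W_r\bigr)_r,
\]
which proves \eqref{eq:W}. Its real part, multiplied by $r$, is
\begin{equation}
\label{eq:u}
\rho\,(\Dt u-r\Omega^2)+P_r=\frac1{2r^2}\bigl(\mu r^3U_r\bigr)_r .
\end{equation}
Let $d=\divg\bu=2U+rU_r$. The continuity equation gives $\Dt\mu=-\frac12\mu d$, and therefore
\[
\rho\,\Dt w=\Dt\mu_r+d\mu_r=-\frac12(\mu d)_r+U\mu_r
=-\frac1{2r^2}\bigl(\mu r^3U_r\bigr)_r .
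\]
Adding this to \eqref{eq:u} gives \eqref{eq:v}.
\end{proof}

\subsection{Local theory}

In two dimensions $\divg\mathbb D^0\bu=\frac12\Delta\bu$. The momentum equation is therefore
\begin{equation}
\label{eq:parabolic}
\bu_t-a\Delta\bu=\bof,\qquad a=\frac1{2\sqrt\rho},\qquad
\bof=-\bu\cdot\nabla\bu+\rho^{-1}\bigl(\mathbb D^0\bu\,\nabla\mu-\nabla P\bigr).
\end{equation}
Its principal part is scalar, and we may use the following classical result \cite[Chapter~IV, \S9]{LSU}.

\begin{lemma}
\label{lem:maxreg}
Let $2\le p<\infty$ and let $I$ be an interval of length at most one. Let $a$ be uniformly continuous on $I\times B_R$ and bounded between two positive constants. For $f\in L^p(I\times B_R)$ and $\phi_0\in W^{2-2/p,p}$ vanishing on $\partial B_R$, there is a unique $\phi\in\mathbb E_p(I)$ with $\phi_t-a\Delta\phi=f$ and initial value $\phi_0$. Moreover,
\[
\norm\phi_{\mathbb E_p(I)}+\sup_{t\in I}\norm{\phi(t)}_{W^{2-2/p,p}}
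\le C\bigl(\norm f_{L^p(I\times B_R)}+\norm{\phi_0}_{W^{2-2/p,p}}\bigr),
\]
where $C$ depends only on $p$, $R$, and the bounds and modulus of continuity of $a$.
\end{lemma}

\begin{proposition}[Local existence]
\label{prop:local}
Data satisfying \eqref{eq:data} generate a unique strong solution on an interval $[0,T_0]$. The time $T_0\in(0,1]$ depends only on $\gamma$, $R$, $\bar\rho$, a lower bound for $\rho_0$, and upper bounds for the norms in \eqref{eq:data}. The symmetry \eqref{eq:symmetry} is preserved.
\end{proposition}

\begin{proof}
This is the standard $L^p$ construction, which goes back to \cite{Sol}; we recall the scheme. Let $\tilde\bu$ have initial value $\bu_0$ and lie in a fixed large ball of $\mathbb E_2\cap\mathbb E_6$ on $(0,T_0)$. Then $\tilde\bu$ and $\nabla\tilde\bu$ are bounded independently of $T_0$. Solve the continuity equation with velocity $\tilde\bu$. For small $T_0$, the density is uniformly close to $\rho_0$, and the norm of $\rho-\bar\rho$ in $H^1\cap W^{1,6}$ is at most twice its initial value plus one. The function $\bof$ formed from $(\rho,\tilde\bu)$ is bounded in $L^\infty(0,T_0;L^2\cap L^6)$. Its space-time norms in $L^2$ and $L^6$ are thus $O(T_0^{1/6})$. By Lemma~\ref{lem:maxreg}, the solution of \eqref{eq:parabolic} lies in the same ball when $T_0$ is small.

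The $L^2$ energy estimates for the difference of two densities and of two velocities show that this map is a contraction in $L^\infty(0,T_0;L^2)\cap L^2(0,T_0;H^1)$, after a further reduction of $T_0$. They also give uniqueness. Since the problem is invariant under rotations, uniqueness implies that \eqref{eq:symmetry} persists.
\end{proof}

In the rest of the paper, $(\rho,\bu)$ is the maximal strong solution issued from the data of Theorem~\ref{thm:global}, and $[0,T^*)$ is its interval of existence. Constants $C$ may depend on $\gamma$, $R$ and the data, but never on $t$ or $T^*$.

\section{Energy-level estimates and recovery of the dissipation}

\subsection{Energy and BD entropy}

Let
\[
\Pi(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}\dd s .
\]
This function is strictly convex and has its minimum value $0$ at $\bar\rho$. Set
\begin{gather*}
\mathcal E=\int\Bigl(\frac{u^2+v^2}2+r^2\Omega^2\Bigr)\dd m+2\int\Pi(\rho)\,r\dd r,\\
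D=\int\mu r^3|W_r|^2\dd r,\qquad
G=\int Fw^2\dd m=\frac\gamma2\int\rho^{\gamma-5/2}\rho_r^2\,r\dd r .
\end{gather*}

\begin{proposition}
\label{prop:entropy}
On $[0,T^*)$ we have
\begin{equation}
\label{eq:entropy}
\mathcal E'+\frac12D+G\le0 .
\end{equation}
In particular, $\mathcal E\le C$ and $\int_0^{T^*}(D+G)\dd t\le C$.
\end{proposition}

\begin{proof}
The continuity equation gives $\ddt\int\Pi\,r\dd r=\int uP_r\,r\dd r$. Multiply \eqref{eq:W} by $r^3\overline W$, take real parts and integrate. This is the energy identity
\begin{equation}
\label{eq:energy}
\ddt\Bigl(\frac12\int r^2|W|^2\dd m+\int\Pi\,r\dd r\Bigr)+\frac12D=0 .
\end{equation}
Multiplying \eqref{eq:v} by $v$, and the imaginary part of \eqref{eq:W} by $r^3\Omega$, we obtain
\begin{align*}
\ddt\Bigl(\frac12\int v^2\dd m+\int\Pi\,r\dd r\Bigr)+G&=\int v\,r\Omega^2\dd m,\\
\ddt\,\frac12\int r^2\Omega^2\dd m+\frac12\int\mu r^3\Omega_r^2\dd r&=-\int u\,r\Omega^2\dd m .
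\end{align*}
The right-hand sides add up to
\[
\int\mu_r\,r^2\Omega^2\dd r=-2\int\mu\,(r\Omega^2+r^2\Omega\Omega_r)\dd r .
\]
Completing the square gives the BD identity with swirl:
\[
\ddt\Bigl(\frac12\int(v^2+r^2\Omega^2)\dd m+\int\Pi\,r\dd r\Bigr)
+G+\frac12\int\mu\,(2\Omega+r\Omega_r)^2\,r\dd r=0 .
\]
Add this to \eqref{eq:energy}.
\end{proof}

\subsection{Slow variation of the density}

\begin{proposition}
\label{prop:slow}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $0\le t<T^*$ and $0<r\le s<R$,
\begin{equation}
\label{eq:slow}
C_\varepsilon^{-1}\Bigl(\frac rs\Bigr)^{\varepsilon}\le\frac{\mu(t,r)}{\mu(t,s)}\le C_\varepsilon\Bigl(\frac sr\Bigr)^{\varepsilon},
\end{equation}
and
\begin{equation}
\label{eq:subpower}
\rho(t,r)+\rho(t,r)^{-1}\le C_\varepsilon\,(1+r^{-\varepsilon}).
\end{equation}
\end{proposition}

\begin{proof}
Because $\rho=\mu^2$,
\[
\int\bigl(\partial_r\log\mu\bigr)^2r\dd r=\int w^2\dd m\le4\mathcal E(0)=:K^2 .
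\]
By the Cauchy--Schwarz inequality,
\[
|\log\mu(t,r)-\log\mu(t,s)|\le K\sqrt{\log(s/r)}\le\varepsilon\log\frac sr+\frac{K^2}{4\varepsilon}.
\]
This is \eqref{eq:slow}.

Suppose $R<\infty$. By \eqref{eq:slow} and continuity,
\[
C^{-1}\frac rR\le\frac{\rho(t,r)}{\rho(t,R)}\le C\frac Rr .
\]
Conservation of mass then gives $C^{-1}\le\rho(t,R)\le C$, and \eqref{eq:subpower} follows from \eqref{eq:slow}.

Suppose $R=\infty$. Outside $[\bar\rho/2,2\bar\rho]$, $\Pi$ is bounded below by a positive constant. Since $\int\Pi\,r\dd r\le C$, there is $r_1$, independent of $t$, such that every interval $[r,2r]$ with $r\ge r_1$ contains a point where $\bar\rho/2\le\rho\le2\bar\rho$. By \eqref{eq:slow}, $C^{-1}\le\rho\le C$ for $r\ge r_1$. Applying \eqref{eq:slow} with $s=r_1$ gives \eqref{eq:subpower} for $r<r_1$.
\end{proof}

Thus any fixed power of $\rho$, positive or negative, is bounded for $r\ge1$ and belongs to every $L^p(B_{\min\{1,R\}})$ with $p<\infty$, uniformly in time.

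\subsection{A Hardy inequality weighted by the viscosity}

The next statement is a Hardy inequality with weights of the type characterized in \cite{Muck}. What matters here is that its constant does not depend on time.

\begin{proposition}
\label{prop:hardy}
Let $f$ be locally absolutely continuous on $(0,R)$, with $f(r)\to0$ as $r\to R$. Then, for $0\le t<T^*$,
\begin{equation}
\label{eq:hardy}
\sup_{0<r<R}\mu r^2|f|^2+\int\mu r|f|^2\dd r\le C\int\mu r^3|f'|^2\dd r .
\end{equation}
In particular,
\begin{equation}
\label{eq:recovered}
\sup_{0<r<R}\mu r^2|W|^2+\int\mu r|W|^2\dd r\le CD .
\end{equation}
\end{proposition}

\begin{proof}
Taking $\varepsilon=1/2$ in \eqref{eq:slow} gives
\[
\int_r^R\frac{\dd s}{\mu(t,s)s^2}\le\frac C{r\mu(t,r)} .
\]
Write $f(r)=-\int_r^Rf'\dd s$ and apply the Cauchy--Schwarz inequality:
\[
\mu(t,r)\,r\,|f(r)|^2\le C\int_r^R\mu(t,s)\,s^2|f'(s)|^2\dd s .
\]
Multiplying by $r$, and using $r\le s$, bounds the first term in \eqref{eq:hardy}. Integrating in $r$, and using Fubini's theorem, bounds the second.
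\end{proof}

\subsection{The pressure}

Let $\rho_*=\rho(t,R)$ if $R<\infty$ and $\rho_*=\bar\rho$ if $R=\infty$, and put $Q=P(\rho)-P(\rho_*)$. Then $Q_r=P_r$ and $C^{-1}\le\rho_*\le C$.

\begin{lemma}
\label{lem:pressure}
On $[0,T^*)$,
\begin{equation}
\label{eq:pressure}
\int\mu^{-2}Q^2\,r\dd r\le C,\qquad J:=\int\mu^{-7}Q^8\,r\dd r\le CG .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=(2\gamma-1)/4$ and $g=\rho^k-\rho_*^k$. Then $g\in H_0^1$, and $\norm{\nabla g}_{L^2}^2$ is a constant multiple of $G$. We have
\begin{equation}
\label{eq:g}
\norm g_{L^p}\le C_p\qquad(2\le p<\infty).
\end{equation}
On bounded sets this follows from \eqref{eq:subpower}. When $R=\infty$, we also use $|g|\le C$ and $g^2\le C\,\Pi(\rho)$ for $r\ge1$.

The mean value theorem gives $|Q|\le C(1+\rho^{\gamma-k})|g|$. Hence, by \eqref{eq:subpower},
\[
\mu^{-2}Q^2\le C(1+r^{-1/2})\,g^2,\qquad \mu^{-7}Q^8\le C(1+r^{-1/2})\,g^8 .
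\]
Since $|x|^{-1/2}\in L^2(B_1)$, the first estimate in \eqref{eq:pressure} follows from \eqref{eq:g}, and
\[
J\le C\bigl(\norm g_{L^8}^8+\norm g_{L^{16}}^8\bigr).
\]
The Gagliardo--Nirenberg inequality and the $L^2$ bound give $\norm g_{L^p}\le C\norm{\nabla g}_{L^2}^{1-2/p}$. For $p=8$ and $p=16$ we have $2p/(p-2)\le8$. Using \eqref{eq:g} again,
\[
\norm g_{L^p}^8\le C\norm g_{L^p}^{2p/(p-2)}\le C\norm{\nabla g}_{L^2}^2\le CG .\qedhere
\]
\end{proof}

\section{Bounds for the strain rate and the density}

\subsection{The critical estimate for the strain rate}

\begin{proposition}
\label{prop:W}
On $[0,T^*)$,
\begin{equation}
\label{eq:Y}
Y:=\int\rho\,|W|^8r^3\dd r\le C .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:W-grad}, $Y$ is finite at each time, including $t=0$. Put
\[
H=\int\mu r^3|W|^6|W_r|^2\dd r .
\]
Proposition~\ref{prop:hardy}, applied to $f=|W|^4$, gives
\begin{equation}
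\label{eq:hardy8}
\sup_r\mu r^2|W|^8+\int\mu r|W|^8\dd r\le CH .
\end{equation}

\smallskip\noindent
\emph{Step 1: the differential inequality.}
We have $Y=\int r^2|W|^8\dd m$, $\Dt r^2=2Ur^2$, and $\re(\overline W\,W^2)=U|W|^2$. Equation \eqref{eq:W} and integration by parts therefore give
\[
Y'=-6\int\rho\,U|W|^8r^3\dd r
-4\int\mu r^3\re\bigl(W_r\,(|W|^6\overline W)_r\bigr)\dd r
+8\int Q\,\bigl(r^2|W|^6U\bigr)_r\dd r .
\]
The viscous term has a sign, because
\[
\re\bigl(W_r\,(|W|^6\overline W)_r\bigr)=|W|^6|W_r|^2+6|W|^4\bigl(\re(\overline W\,W_r)\bigr)^2 .
\]
Consequently,
\begin{equation}
\label{eq:Y-ineq}
Y'+4H\le6\int\rho|W|^9r^3\dd r+C\int|Q|\bigl(r|W|^7+r^2|W|^6|W_r|\bigr)\dd r .
\end{equation}

\smallskip\noindent
\emph{Step 2: the Riccati term.}
Since $\rho=\mu^2$, the first integrand factors as
\[
\rho|W|^9r^3=\bigl(\mu r|W|^2\bigr)^{1/2}\,\bigl(\mu r^2|W|^8\bigr)^{1/2}\,\bigl(\rho|W|^8r^3\bigr)^{1/2}.
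\]
Estimate the middle factor by its supremum and the other two in $L^2(\mathrm dr)$. By \eqref{eq:recovered} and \eqref{eq:hardy8},
\begin{equation}
\label{eq:riccati}
\int\rho|W|^9r^3\dd r\le CD^{1/2}H^{1/2}Y^{1/2}.
\end{equation}

\smallskip\noindent
\emph{Step 3: the pressure terms.}
H\"older's inequality and \eqref{eq:hardy8} give
\[
\int|Q|\,r|W|^7\dd r\le\Bigl(\int\mu r|W|^8\dd r\Bigr)^{7/8}J^{1/8}\le CH^{7/8}J^{1/8}
\]
and
\begin{align*}
\int|Q|\,r^2|W|^6|W_r|\dd r
&\le H^{1/2}\Bigl(\int\mu^{-1}Q^2|W|^6r\dd r\Bigr)^{1/2}\\
&\le H^{1/2}\Bigl(\int\mu r|W|^8\dd r\Bigr)^{3/8}J^{1/8}\le CH^{7/8}J^{1/8}.
\end{align*}

\smallskip\noindent
\emph{Step 4: conclusion.}
Insert these bounds in \eqref{eq:Y-ineq}, absorb $H$ by Young's inequality, and use Lemma~\ref{lem:pressure}. We find
\[
Y'\le CDY+CG .
\]
Both $D$ and $G$ are integrable on $[0,T^*)$ by Proposition~\ref{prop:entropy}, so Gronwall's inequality proves \eqref{eq:Y}.
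\end{proof}

We shall use \eqref{eq:Y} in the following form. For every fixed real $\theta$,
\begin{equation}
\label{eq:lower-moments}
\int|W|^2r\dd r+\int\rho^\theta\bigl(|W|^2+|W|^6\bigr)r^3\dd r\le C_\theta .
\end{equation}
Indeed, for $r\ge1$ both integrands are at most $C\rho(|W|^2+|W|^8)r^3$, whose integral is controlled by $\mathcal E+Y$. For $r\le1$, Young's inequality bounds them by $\rho|W|^8r^3$ plus a finite sum of constant multiples of powers of $\rho$. These are integrable in $r$ by \eqref{eq:subpower}.

\subsection{Fourth moments of the two velocities}

\begin{proposition}
\label{prop:fourth}
On $[0,T^*)$,
\begin{equation}
\label{eq:fourth}
\int\bigl(|\bu|^4+v^4+w^4\bigr)\dd m\le C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the physical velocity.}
Multiply \eqref{eq:W} by $r^5|W|^2\overline W$, take real parts and integrate:
\begin{align*}
\frac14\ddt\int|\bu|^4\dd m+\frac12\int\mu r^5|W|^2|W_r|^2\dd r
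&\le\int\mu r^4|W|^3|W_r|\dd r\\
&\quad+\int|Q|\bigl(4r^3|W|^3+3r^4|W|^2|W_r|\bigr)\dd r .
\end{align*}
The first term on the right is the source of the indefiniteness mentioned in the introduction. It can now be treated as an error. By Young's inequality,
\begin{align*}
\ddt\int|\bu|^4\dd m
&\le C\int\bigl(\mu r^3|W|^4+\mu^{-1}Q^2r^3|W|^2\bigr)\dd r\\
&\le C\sup_r\bigl(\mu r^2|W|^2\bigr)\int\bigl(|W|^2+\mu^{-2}Q^2\bigr)r\dd r\le CD .
\end{align*}
The last inequality uses \eqref{eq:recovered}, \eqref{eq:pressure} and \eqref{eq:lower-moments}.

\smallskip\noindent
\emph{Step 2: the effective velocity.}
Multiply \eqref{eq:v} by $v^3$. Young's inequality gives
\[
v^3(Fu+r\Omega^2)-Fv^4\le C\bigl(Fu^4+F^{-3}r^4\Omega^8\bigr).
\]
Therefore
\begin{align*}
\ddt\int v^4\dd m
&\le C\int\rho\bigl(F|W|^4+F^{-3}|W|^8\bigr)r^5\dd r\\
&\le C\sup_r\bigl(\mu r^2|W|^2\bigr)\int\mu\bigl(F|W|^2+F^{-3}|W|^6\bigr)r^3\dd r\le CD,
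\end{align*}
by \eqref{eq:recovered} and \eqref{eq:lower-moments}, since $\mu F$ and $\mu F^{-3}$ are constant multiples of powers of $\rho$.

Both moments are finite initially by \eqref{eq:data}, and $D$ is integrable in time. Finally, $w=v-u$.
\end{proof}

\subsection{Upper and lower bounds for the density}

\begin{proposition}
\label{prop:density}
On $[0,T^*)$,
\begin{equation}
\label{eq:density}
C^{-1}\le\rho\le C,\qquad
\norm{\rho-\bar\rho}_{L^2}+\norm{\nabla\rho}_{L^2\cap L^4}+\norm{\bu}_{L^2\cap L^4}\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $r_0=\min\{1,R/2\}$. By \eqref{eq:subpower}, the density is bounded above and below for $r\ge r_0$. Since $\partial_r\log\mu=\mu w$, H\"older's inequality, \eqref{eq:fourth} and \eqref{eq:subpower} give
\[
\int_0^{r_0}|\partial_r\log\mu|\dd r
\le\Bigl(\int\rho w^4r\dd r\Bigr)^{1/4}\Bigl(\int_0^{r_0}\rho^{1/3}r^{-1/3}\dd r\Bigr)^{3/4}\le C .
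\]
This proves both density bounds down to the center. The other estimates follow from $\mathcal E\le C$, \eqref{eq:fourth} and $\rho_r=2\rho^{3/2}w$.
\end{proof}

\section{Proofs of the main results}

\subsection{Global existence}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $T_0<T^*$ be the time given by Proposition~\ref{prop:local}. The bounds \eqref{eq:uniform} hold on $[0,T_0]$. We prove them on $[T_0,T^*)$.

\smallskip\noindent
\emph{Step 1: continuity of the diffusion coefficient.}
By \eqref{eq:density} and Morrey's inequality, $\rho(t)$ is bounded in $C^{1/2}$. Given $x\in B_R$ and a small $\ell>0$, test the continuity equation with a nonnegative bump function of unit mass and width $\ell$, supported in $B_R$ within distance $C\ell$ of $x$. Since $\rho\bu$ is bounded in $L^2$, we obtain
\[
|\rho(t,x)-\rho(s,x)|\le C\ell^{1/2}+C|t-s|\,\ell^{-2}.
\]
Thus $\rho$ is uniformly H\"older continuous on $[0,T^*)\times B_R$. Lemma~\ref{lem:maxreg} applies to \eqref{eq:parabolic} with a constant that is independent of the time interval.

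\smallskip\noindent
\emph{Step 2: parabolic estimate in $L^4$.}
By \eqref{eq:parabolic} and \eqref{eq:density},
\begin{equation}
\label{eq:f}
|\bof|\le C\bigl(|\bu|+|\nabla\rho|\bigr)|\nabla\bu|+C|\nabla\rho| .
\end{equation}
For $\tau\in[T_0,T^*)$ let $I=(\tau-T_0,\tau)$. Choose $\chi(t)\in[0,1]$, vanishing at the left end of $I$ and equal to one on its right half, with $|\chi'|\le C$. The function $\phi=\chi\bu$ solves $\phi_t-a\Delta\phi=\chi\bof+\chi'\bu$ with zero initial value. By \eqref{eq:density} and \eqref{eq:f},
\[
\norm{\chi\bof+\chi'\bu}_{L^4}\le C\norm{\nabla\phi}_{L^\infty}+C
\le\varepsilon\norm\phi_{W^{2,4}}+C_\varepsilon
\]
for every $\varepsilon>0$. Lemma~\ref{lem:maxreg} and a small choice of $\varepsilon$ give $\norm\phi_{\mathbb E_4(I)}+\norm{\bu(\tau)}_{W^{3/2,4}}\le C$. Together with the bounds on $[0,T_0]$, this shows that
\begin{equation}
\label{eq:step2}
\norm{\bu(t)}_{L^\infty}\le C,\qquad
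\int_t^{\min\{t+1,T^*\}}\norm{\nabla\bu}_{L^\infty}^4\dd s\le C\qquad(0\le t<T^*).
\end{equation}

\smallskip\noindent
\emph{Step 3: the remaining norms.}
We now have $F\ge c>0$ and $\norm\bu_{L^6}\le C$. Also $r\Omega^2\le C|\bu|\norm{\nabla\bu}_{L^\infty}$ by \eqref{eq:W-grad}. Equation \eqref{eq:v} therefore gives
\[
\ddt\norm v_{L^6(\mathrm dm)}+c\norm v_{L^6(\mathrm dm)}\le C\bigl(1+\norm{\nabla\bu}_{L^\infty}\bigr).
\]
By \eqref{eq:step2}, $v$ is bounded in $L^6$ uniformly in time, and so is $\nabla\rho$. We may then repeat Step~2 with the exponent $6$, which gives $\norm{\bu(\tau)}_{W^{5/3,6}}\le C$. In particular, $\nabla\bu$ is bounded. By \eqref{eq:f}, $\bof$ is then bounded in $L^2$, and Lemma~\ref{lem:maxreg} with $p=2$ gives $\norm{\bu(\tau)}_{H^1}\le C$.

Hence \eqref{eq:uniform} holds on $[0,T^*)$. Proposition~\ref{prop:local} can be applied at any $t<T^*$ with an existence time independent of $t$. It follows that $T^*=\infty$.
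\end{proof}

\subsection{Lipschitz bounds at the center}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
By \eqref{eq:uniform} and \eqref{eq:W-grad}, $W$ and $rW_r$ are bounded uniformly in time. This proves \eqref{eq:center} for $\bu$. For the density we use the mass normalization of \cite{HL}:
\[
\sigma=\frac r{m^{1/2}},\qquad \mathscr Z=\frac v{m^{1/2}} .
\]
The density bounds give $C^{-1}\le\sigma\le C$. The assumption on $\rho_0$ implies $|\nabla\rho_0|\le C|x|$, so $\mathscr Z$ is initially bounded. At fixed $m$, equation \eqref{eq:v} becomes
\[
\mathscr Z_t+F\mathscr Z=\sigma\,(FU+\Omega^2).
\]
The right-hand side is bounded and $F\ge c$. Hence $|\mathscr Z|\le C$ for all time, that is, $|v|\le Cr$. Since $\rho_r=2\rho^{3/2}(v-u)$, estimate \eqref{eq:center} follows.

It remains to check that the solution is classical. The functions $Fu$, $r\Omega^2$ and $v|_{t=0}$ are bounded, so \eqref{eq:v} shows that $v$, and with it $\rho_r$, is bounded. Then $F$, $u$ and $r\Omega^2$ are Lipschitz in $r$. The map $m^{1/2}\mapsto r$ is bi-Lipschitz, because its derivative is $2/(\rho\sigma)$. Integrating \eqref{eq:v} at fixed $m$ shows that $v$ is Lipschitz in $(t,r)$ on bounded time intervals, with $v(t,0)=0$. Thus $\nabla\rho$ is H\"older continuous in $(t,x)$, and so are $a$ and $\bof$ in \eqref{eq:parabolic}. By the Schauder estimates \cite[Chapter~IV]{LSU}, $\bu_t$ and $\nabla^2\bu$ are continuous for $t>0$. The continuity of $\rho_t$ follows from the continuity equation.
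\end{proof}

\subsection{Large-time behavior}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
The density bounds and \eqref{eq:recovered} give
\begin{equation}
\label{eq:full-dissipation}
\norm{\nabla\bu}_{L^2}^2\le C\int\bigl(|W|^2+r^2|W_r|^2\bigr)r\dd r\le CD,
\qquad \norm{\nabla\rho}_{L^2}^2\le CG .
\end{equation}
Let $R<\infty$. Then $\mathcal E$ is comparable to $\norm\bu_{L^2}^2+\norm{\rho-\bar\rho}_{H^1}^2$. By Poincar\'e's inequality and \eqref{eq:full-dissipation}, $\mathcal E\le C(D+G)$. Now \eqref{eq:entropy} shows that $\mathcal E$ decays exponentially. By \eqref{eq:uniform}, $\rho$ is bounded in $C^{2/3}$ and $\bu$ is bounded in $C^{1,1/3}$. Interpolation gives the asserted decay.

Let $R=\infty$ and $h=(\rho-\bar\rho,\bu)$. Ladyzhenskaya's inequality, \eqref{eq:full-dissipation} and Proposition~\ref{prop:entropy} give
\[
\int_0^\infty\norm h_{L^4}^4\dd t\le C\sup_t\norm h_{L^2}^2\int_0^\infty\norm{\nabla h}_{L^2}^2\dd t<\infty .
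\]
By Steps~1 and~3 in the proof of Theorem~\ref{thm:global}, $h$ is uniformly continuous on $[0,\infty)\times\R^2$. A uniformly continuous function in $L^4((0,\infty)\times\R^2)$ tends to zero uniformly in $x$ as $t\to\infty$.
\end{proof}

\end{document}
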